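\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{lemma}{\textbf{Lemma}}

\def\a{\alpha}
\def\be{\beta}
\def\g{\gamma}
\def\la{\lambda}
\def\ka{\kappa}
\def\e{\varepsilon}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\HH{\mathcal{H}}
\def\bb{\mathbf{b}}
\def\nn{\mathbf{n}}

\begin{document}

\begin{frontmatter}

\title{Intersections of linear recurrences of unbounded order and degree-free bounds for linear forms in logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Pisot number $\a$, let $(F^\a_n)_n$ be the recurrence with initial values $0,\ldots,0,1$ whose characteristic polynomial is the minimal polynomial of $\a$. The $k$-generalized Fibonacci sequences are examples. We prove that, as $\a$ and $\be$ run over all Pisot numbers below a given bound, the solutions $(m,n)$ of
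\[
F^\a_m=F^\be_n
\]
lie on finitely many effectively computable lines. More generally, we show that Mignotte's effective theorem on common terms of integer recurrences with simple dominant roots holds uniformly in the orders, under a height condition on the generating functions. The proof gives lower bounds for linear forms in logarithms of Pisot numbers which do not depend on their degrees. As a consequence, for any two Pisot numbers the number of coprime pairs $(m,n)$ with $|\a^m-\be^n|\le 1$ is bounded by an absolute constant.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec1}

A \textit{Pisot number} is a real algebraic integer $\a>1$ whose other conjugates lie in the open unit disc. These numbers form a closed set (Salem \cite{salem}), whose least element is $1.3247\ldots$ (Siegel \cite{siegel}). Let $p$ be the minimal polynomial of $\a$ and put $D_\a(z):=z^{\deg p}p(1/z)$. We define the \textit{Fibonacci sequence of $\a$} by
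\[
\sum_{n\ge0}F^\a_nz^n=\frac{z}{D_\a(z)}.
\]
It satisfies $F^\a_n=\la_\a\a^n+o(1)$ with $\la_\a>0$. When $\a=\a_k$ is the dominant root of $x^k-x^{k-1}-\cdots-1$, this is the $k$-generalized Fibonacci sequence $F^{(k)}$.

Mignotte \cite{mig} proved that two recurrences with multiplicatively independent dominant roots have finitely many common terms, all effectively computable. See \cite{BP,stewart,ziegler} for refinements and for sums of terms, and \cite{SS} for the ineffective theory. Parametric families of fixed order are studied in \cite{NT,petho}, and the recent preprints \cite{bac,JH} give effective bounds for the zeros of an arbitrary integer recurrence. The constants in these results depend on the orders of the sequences.

The conjecture of Noe and Post \cite{noe} is of another kind, because it concerns infinitely many orders at once. It asserts that $13$ and $504$ are the only nontrivial values shared by two of the sequences $F^{(k)}$. It was proved by Marques \cite{marques} and by Bravo and Luca \cite{BL}. Many equations in $F^{(k)}$ and in similar explicit families have been solved since, one family at a time, using special features of the characteristic polynomials. One would like to know whether uniformity in the order is a general phenomenon. We shall prove that it is.

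\begin{theorem}\label{T1}
For every $B\ge2$ there is an effectively computable $C=C(B)$ with the following property. Let $\a,\be\le B$ be Pisot numbers, of any degrees, and suppose that $F^\a_m=F^\be_n$ with $m\ge n$ and $m\ge C$. Then
\[
(m,n)=(m_0+at,\ n_0+bt)
\]
for some integers $t,a,b,m_0,n_0$ with $1\le a,b\le C$, $\gcd(a,b)=1$ and $|m_0|,|n_0|\le C$. Moreover,
\[
\max\left\{\Big|\log\frac{\a^a}{\be^b}\Big|,\ \Big|\log\frac{\la_\a\a^{m_0}}{\la_\be\be^{n_0}}\Big|\right\}<\exp(-m^{1/C}).
\]
\end{theorem}

In particular, $m$ and $n$ are bounded when $\a$ and $\be$ range over two compact sets of Pisot numbers which yield no multiplicatively dependent pair. The Pisot numbers in $[1.5,1.7]$ and those in $[1.8,2]$ are two such sets, both infinite, since dependent Pisot numbers are powers of a common Pisot number.

Theorem \ref{T1} also contains the finiteness assertion of the Noe--Post conjecture. Let $\a=\a_k$ and $\be=\a_\ell$, with $k<\ell$. We have $\a_j\to2$ and $\la_{\a_j}\to1/4$, and every power of $\a_j$ has degree $j$. So a large solution forces $k$ to be large, $a=b=1$ and $m_0=n_0$. Then $m=n$, whereas $F_m^{(k)}<F_m^{(\ell)}$ for $m>k+1$. Our constants are much too large to reproduce the explicit list of solutions.

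We deduce Theorem \ref{T1} from a result on general recurrences. By a \textit{recurrence} we mean an integer sequence $u=(u_n)_{n\ge0}$ with rational generating function. By Fatou's lemma, $\sum u_nz^n=A/D$ with $A,D\in\Z[z]$ coprime and $D(0)=1$. Throughout, $\int$ denotes the mean value on the unit circle. We define the \textit{height}
\[
\HH(u)=\HH(A,D):=\exp\int\log\sqrt{|A|^2+|D|^2}.
\]
By Jensen's formula and concavity, $\HH(u)$ is at most the Euclidean norm of the coefficient vector of any pair of integer polynomials with quotient $A/D$. For an integer $B\ge2$, we say that $u$ is \textit{$B$-regular}, with \textit{root} $\a$ and \textit{coefficient} $\la$, if $\HH(u)\le B$ and
\begin{equation}\label{reg}
e^{1/B}\le\a\le B,\qquad B^{-1}\le\la\le B,\qquad |u_n-\la\a^n|\le B\a^ne^{-n/B}\quad(n\ge0).
\end{equation}
Up to sign, every recurrence with a simple dominant root $\a>1$ is $B$-regular for some $B$. No restriction is placed on the order. For instance, $F^{(k)}$ has generating function $(z-z^2)/(1-2z+z^{k+1})$, and the estimates recalled in \cite[Section 2]{marques} show that it is $8$-regular for all $k$.

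\begin{theorem}\label{T2}
There is an effectively computable absolute constant $c$ such that the following holds with $K:=\exp(B^c)$. Let $u,v$ be $B$-regular recurrences with roots $\a,\be$ and coefficients $\la,\mu$. Suppose that
\begin{equation}\label{main}
u_{m_1}+\cdots+u_{m_s}=v_{n_1}+\cdots+v_{n_{s'}},\qquad 1\le s,s'\le B,
\end{equation}
and that $m:=\max m_i$ and $n:=\max n_j$ satisfy $m\ge n$ and $m\ge\exp(K^3)$. Then there are coprime positive integers $a,b<\exp(K^2)$ with
\[
|a\log\a-b\log\be|<\exp(-m^{1/K}).
\]
If $s=s'=1$, then also $(m,n)=(m_0+at,n_0+bt)$ for integers $t,m_0,n_0$ with
\[
|m_0|,|n_0|\le\exp(K^3)\quad\mbox{and}\quad\Big|\log\frac{\la\a^{m_0}}{\mu\be^{n_0}}\Big|<\exp(-m^{1/K}).
\]
\end{theorem}

The height condition cannot be dropped. If $\la=3^n/2^m\in[1,2)$, then the recurrence $u_j=\lfloor\la2^j\rfloor$ satisfies \eqref{reg} with $B=2$, and $u_m=3^n$. Nor can $B$ be removed from Theorem \ref{T1}, as $\a=2^n$, $\be=2^m$ shows.

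The obstacle to such theorems is that the lower bounds of Baker's theory deteriorate with the degree. Our next result removes the degree. It applies to all Pisot numbers, since every Pisot number $\a$ is the root of a $4\lceil\a\rceil^2$-regular recurrence (Lemma \ref{l2}). We write $\|\cdot\|$ for the maximum norm.

\begin{theorem}\label{T3}
For each $r\ge2$ there is an effectively computable $c=c(r)$ such that the following holds with $K:=\exp(B^c)$. Let $\a_1,\ldots,\a_r$ be roots of $B$-regular recurrences, and put $\Lambda(\bb):=b_1\log\a_1+\cdots+b_r\log\a_r$ for $\bb\in\Z^r$.
\begin{itemize}
\item[(i)] If $r=2$, $\gcd(b_1,b_2)=1$ and $\|\bb\|\ge\exp(K^2)$, then
\[
|\Lambda(\bb)|\ge\exp\big(-(\log\|\bb\|)^K\big).
\]
\item[(ii)] Let $Z_0\ge\exp(K^2)$, and suppose that $|\Lambda(\bb)|\ge e^{-Z_0}$ whenever $0<\|\bb\|\le Z_0^{K^2}$. Then, for all $\bb\ne0$,
\[
|\Lambda(\bb)|\ge\exp\big(-\max\{Z_0,\log\|\bb\|\}^K\big).
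\]
\end{itemize}
\end{theorem}

By Baker's theorem, the finitely many conditions in (ii) hold, for a suitable $Z_0$, throughout a neighbourhood of any multiplicatively independent tuple. Hence one lower bound serves for any compact set of independent tuples of Pisot numbers.

We do not prove the analogue of (i) for all Salem numbers. It would show that Salem numbers avoid a neighbourhood of some point $2^{b/a}$. Since powers of Salem numbers are Salem numbers, they would then be bounded away from $1$, which is an open case of Lehmer's problem.

The explicit dependence on $B$ leads to a statement with no parameter at all.

\begin{theorem}\label{T4}
For any Pisot numbers $\a,\be$, the number of pairs $(m,n)$ of coprime positive integers with $|\a^m-\be^n|\le1$ is bounded by an effectively computable absolute constant. It is at most $4$ if $\max\{\a,\be\}$ exceeds another such constant.
\end{theorem}

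Finally, in the class of sequences introduced by Pisot \cite{pisot}, we can describe the whole intersection. For an integer $R\ge2$, let $\mathcal P(R)$ be the set of integer sequences $u$ such that
\[
\sum_{n\ge0}(u_n-\la\a^n)^2\le R\quad\mbox{for some real}\quad 1<\a\le R,\ \ 1\le\la\le R.
\]

\begin{corollary}\label{C1}
For $u,v\in\mathcal P(R)$, the set $\{(m,n):u_m=v_n\}$ is a union of at most $C(R)$ finite or infinite arithmetic progressions in $\Z^2$, where $C(R)$ is effectively computable.
\end{corollary}

Let us describe the strategy. The proofs in \cite{BL,marques} apply Matveev's theorem when $k$ is small, and replace $\a_k$ by $2$ when $k$ is large, following Bravo and Luca \cite{BL2}. That device is the model for ours. For an arbitrary recurrence there is no evident substitute for the number $2$, so we construct one. We attach to $u$ a probability measure on the integers. Whenever it gives little mass to an interval $[N,N^\ka)$, the root and the coefficient of $u$ are within $\exp(-N^{\ka-2})$ of algebraic numbers of degree at most $2N$. Only boundedly many disjoint intervals can have large mass. We may therefore choose $N$ according to the size of a solution, and apply Matveev's theorem to the approximations.

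The construction can be seen as a finite form of the rationality criteria of Pisot, Salem and Cantor (see \cite{cantor,book}). It combines Minkowski's theorem with \v Sid\'ak's inequality, an idea due to Gluskin \cite{gluskin}. To show that $F^\a$ is regular, we also use a theorem of Bombieri and Zannier, in the manner of \cite{ALS,FGS}. For short multiples of Salem polynomials, a related topic, see \cite{MS}.

\section{Approximation by numbers of small degree}\label{sec2}

Fix $r\ge2$, and put $\ka:=10r^2$ and $K:=\exp(B^c)$, where $c=c(r)$ is sufficiently large. All the requirements on $c$ will be effective. We use without comment that any $N\ge K$ is large compared with $r$ and with any fixed power of $B$. We write $h(\cdot)$ for the absolute logarithmic height, and $L(P)$ for the sum of the absolute values of the coefficients of $P$. The goal of this section is the following lemma.

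\begin{lemma}\label{approx}
Consider $r$ recurrences which are $B$-regular, with roots $\a_i$ and coefficients $\la_i$. Let $\mathcal G$ be a set of at most $2B$ integers, and let $Z\ge K$ be real. Then there is an integer $N$ with
\[
Z\le N,\qquad N^\ka\le Z^K,\qquad \mathcal G\cap[N,N^\ka)=\emptyset,
\]
and there are real algebraic numbers $\a_i'>1$ and $\la_i'>0$, with $\la_i'\in\Q(\a_i')$, such that for each $i$
\begin{equation}\label{ht}
[\Q(\a_i'):\Q]\le2N,\qquad h(\a_i')\le2N,\qquad h(\la_i')\le N^3,
\end{equation}
\begin{equation}\label{close}
|\log(\a_i/\a_i')|\le\exp(-N^{\ka-2}),\qquad|\log(\la_i/\la_i')|\le\exp(-N^{\ka-2}).
\end{equation}
\end{lemma}

We first construct some auxiliary polynomials. \v Sid\'ak's inequality \cite{sidak} states that centred, jointly Gaussian real variables $\xi_i$ satisfy
\[
\Pr(|\xi_i|\le t_i\mbox{ for all }i)\ge\prod_i\Pr(|\xi_i|\le t_i).
\]
It extends to countable families by passing to the limit. Put
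\[
\sigma:=1600B^3,\qquad\tau:=2B\sigma,\qquad\e:=1/(6\tau^4).
\]

\begin{lemma}\label{aux}
Let $A,D\in\Z[z]$ be coprime, with $\HH(A,D)\le B$. There is a probability measure $\nu$ on $\Z$, supported on the nonnegative integers, with the following property. Let $X,Y\subset\Z$ be finite and nonempty, with $|Y|\le\frac32|X|$, and let $T\in\Z\cup\{\infty\}$. Suppose that
\begin{equation}\label{spread}
\nu(n-X)\le\e\quad\mbox{for all integers }n<T\mbox{ with }n\notin Y.
\end{equation}
Then there are $P,Q\in\Z[z^{\pm1}]$, not both zero, with exponents in $X$ and coefficients in $[-\sigma,\sigma]$, such that $QA-PD$ has no term of degree less than $T$.
\end{lemma}

\noindent{\bf Proof.} The function $|A|^2+|D|^2$ is positive on the unit circle. By the Fej\'er--Riesz theorem it equals $|W|^2$ there, where $W\in\R[z]$ has no zero in the closed unit disc and $W(0)>0$. Jensen's formula gives $W(0)=\HH(A,D)\le B$. Write $A/W=\sum g_nz^n$ and $D/W=\sum\tilde g_nz^n$, and set
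\[
\nu(\{n\}):=g_n^2+\tilde g_n^2.
\]
By Parseval's identity, $\nu$ has total mass $1$.

Let $w:=|X|$. Identify $\R^{2w}$ with the pairs $(P,Q)$ of real Laurent polynomials with exponents in $X$, and let $\ell_n(P,Q)$ be the coefficient of $z^n$ in $(QA-PD)/W$. The linear form $\ell_n$ has Euclidean norm $a_n$, where $a_n^2=\nu(n-X)$. Thus $a_n\le1$ and $\sum_na_n^2=w$. Consider the symmetric convex set
\[
\mathcal C:=\{x\in[-\sigma,\sigma]^{2w}:\ |\ell_n(x)|\le1/(2B)\mbox{ for all }n<T\}.
\]

Let $x$ have independent centred Gaussian coordinates of variance $\sigma^2$, and let $\xi$ be a standard Gaussian variable. Each coordinate of $x$ lies in $[-\sigma,\sigma]$ with probability greater than $e^{-1/2}$. If $a_n\neq0$, the condition on $\ell_n(x)$ has probability $\Pr(|\xi|\le1/(\tau a_n))$, which is always at least $1/(2\tau)$. If moreover $n\notin Y$, then the fourth moment of $\xi$ and \eqref{spread} show that this probability is at least
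\[
1-3\tau^4a_n^4\ge1-a_n^2/2\ge e^{-a_n^2}.
\]
By \v Sid\'ak's inequality, $\Pr(x\in\mathcal C)\ge e^{-w}(2\tau)^{-3w/2}e^{-w}$. The density of $x$ is at most $(2\pi\sigma^2)^{-w}$, and so
\[
\operatorname{vol}\mathcal C\ge\big(2\pi\sigma^2e^{-2}(2\tau)^{-3/2}\big)^w=(10\pi e^{-2})^w>2^{2w}.
\]

By Minkowski's theorem, $\mathcal C$ contains a nonzero integer point $(P,Q)$. Suppose that $QA-PD$ is nonzero and that its lowest term has degree $n<T$. The coefficient of this term is a nonzero integer. But it equals $W(0)\ell_n(P,Q)$, whose absolute value is at most $1/2$, a contradiction.\qed

\subsection{The proof of Lemma \ref{approx}}

Let $\nu_1,\ldots,\nu_r$ be the measures which Lemma \ref{aux} attaches to the generating functions. Put $J:=\lceil r/\e\rceil+2B$ and $N_j:=\lceil Z\rceil^{\ka^j}$. The $J+1$ intervals $[N_j,N_{j+1})$, $0\le j\le J$, are disjoint. So one of them, say $[N,N^\ka)$, misses $\mathcal G$ and has measure at most $\e$ for every $\nu_i$. Since $J=O_r(B^{16})$, we have $2\ka^{J+1}\le K$, whence $N^\ka\le Z^K$.

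We now treat one recurrence $u$ and drop the index $i$. Let $f=A/D$ be its generating function. Apply Lemma \ref{aux} with
\[
X=\{0,\ldots,2N-1\},\qquad Y=\{0,\ldots,3N-1\},\qquad T=N^\ka.
\]
Condition \eqref{spread} holds, because the sets $n-X$ in question consist of negative integers or lie in $[N,T)$. We obtain polynomials $P,Q$ of degree less than $2N$ with $Qf\equiv P\pmod{z^T}$. Here $Q\ne0$, for otherwise $P=0$ as well. Dividing by their greatest common divisor gives coprime $P_1,Q_1\in\Z[z]$ with
\[
Q_1f\equiv P_1\pmod{z^{T-2N}},\qquad L(P_1),L(Q_1)\le2^{2N}\cdot2N\sigma\le e^{2N}.
\]
The bound on the lengths is Mahler's inequality for factors of integer polynomials.

Put $\rho:=1/\a$ and
\[
\varphi(z):=(1-\a z)f(z)=\la+(1-\a z)\sum_{n\ge0}(u_n-\la\a^n)z^n.
\]
By \eqref{reg}, $\varphi$ is holomorphic and bounded by $10B^2$ on the disc $|z|\le\rho e^{1/(2B)}$, which lies inside the unit disc. In particular $|\varphi'(\rho)|\le20B^4$. The function
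\[
E(z):=Q_1(z)\varphi(z)-(1-\a z)P_1(z)
\]
is bounded by $e^{3N}$ on the same disc, and vanishes to order at least $T-2N$ at $0$. By Schwarz's lemma,
\[
|E(z)|\le\exp\Big(3N-\frac{T-2N}{4B}\Big)\quad\mbox{for }|z|\le\rho e^{1/(4B)}.
\]
With Cauchy's inequality, this gives $|E(\rho)|,|E'(\rho)|\le\eta:=\exp(-N^{\ka-1})$. Now $E(\rho)=\la Q_1(\rho)$ and $E'(\rho)=\la Q_1'(\rho)+\varphi'(\rho)Q_1(\rho)+\a P_1(\rho)$. Hence
\begin{equation}\label{two}
|Q_1(\rho)|\le B\eta,\qquad|\la Q_1'(\rho)+\a P_1(\rho)|\le N\eta.
\end{equation}

The first inequality shows that $Q_1$ is not constant, and so $P_1\ne0$. Hadamard's inequality, applied to the Sylvester matrix, yields $R_1,R_2\in\Z[z]$ of length at most $e^{N^3}$ such that $R_1P_1+R_2Q_1$ is a nonzero integer. Evaluating at $\rho$ and using \eqref{two}, we get
\[
|P_1(\rho)|\ge\tfrac12e^{-N^3},\quad\mbox{and then}\quad|Q_1'(\rho)|\ge e^{-2N^3}.
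\]
On $[0,1]$ we have $|P_1'|,|Q_1''|\le e^{3N}$. Therefore $|Q_1'|\ge\frac12e^{-2N^3}$ on $[\rho-\eta^{1/2},\rho+\eta^{1/2}]$, and by \eqref{two} the polynomial $Q_1$ has a zero $\rho'$ in this interval. Define
\[
\a':=1/\rho',\qquad\la':=-\a'P_1(\rho')/Q_1'(\rho').
\]
By \eqref{two} and the mean value theorem,
\[
|\la-\la'|=\frac{|\la Q_1'(\rho')+\a'P_1(\rho')|}{|Q_1'(\rho')|}\le2e^{2N^3}(N\eta+e^{4N}\eta^{1/2})\le\eta^{1/3}.
\]
This proves \eqref{close}, and also that $\a'>1$ and $\la'>0$.

Finally, $\a'$ has degree less than $2N$, and $h(\a')\le\log L(Q_1)\le2N$. For nonzero $S\in\Z[z]$ one has $h(S(\rho'))\le\log L(S)+h(\rho')\deg S$. So $h(\la')\le2N+2(3N+4N^2)\le N^3$, which completes \eqref{ht}.\qed

\section{The proof of Theorem \ref{T3}}\label{sec3}

We need two classical results. The first is Matveev's theorem \cite{matveev}, in the form quoted in \cite[Lemma 3]{marques}.

\begin{lemma}\label{mat}
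Let $\g_1,\ldots,\g_t$ be positive elements of a real number field of degree $d$, and let $A_j\ge\max\{d\,h(\g_j),|\log\g_j|,0.16\}$. Let $b_1,\ldots,b_t$ be nonzero integers of absolute value at most $H$. If $\Gamma:=\g_1^{b_1}\cdots\g_t^{b_t}\ne1$, then
\[
\log|\Gamma-1|\ge-1.4\cdot30^{t+3}t^{4.5}d^2(1+\log d)(1+\log H)A_1\cdots A_t.
\]
\end{lemma}

The second is a weak form of Dobrowolski's theorem \cite{dob}. There is an effective absolute constant $c_0>0$ such that every nonzero algebraic number $\delta$ of degree at most $d$, other than a root of unity, satisfies
\begin{equation}\label{dob}
h(\delta)\ge\frac{c_0}{d\log^3(3d)}.
\end{equation}

\begin{lemma}\label{rel}
Let $N$ and $\a_1',\ldots,\a_r'$ be as in Lemma \ref{approx}, and put $\Lambda'(\bb):=\sum b_i\log\a_i'$. Let $\g\in\Q(\a_1',\ldots,\a_r')$ be positive, with $h(\g)\le N^4$. Suppose that $0<\|\bb\|\le e^N$ and
\[
|\log\g+\Lambda'(\bb)|<\exp(-N^{\ka-4}).
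\]
Then $\log\g+\Lambda'(\bb)=0$. If in addition $\g=1$ or $\|\bb\|\ge N^\ka$, then $\Lambda'(\bb')=0$ for some $\bb'\in\Z^r$ with $0<\|\bb'\|\le N^\ka$.
\end{lemma}

\noindent{\bf Proof.} The field has degree $d\le(2N)^r\le N^{r+1}$. Apply Lemma \ref{mat}, omitting zero exponents, with $t\le r+1$ and all $A_j=N^{r+5}$. Put $\Gamma:=\g e^{\Lambda'(\bb)}$. If $\Gamma\ne1$, we obtain
\[
\log|\Gamma-1|\ge-N^{(r+1)(r+7)+2}\ge-N^{\ka-5},
\]
contrary to the hypothesis. This proves the first assertion.

For the second, we may assume that $H:=\|\bb\|\ge N^\ka$, since otherwise $\g=1$ and $\bb'=\bb$ will do. One of the ratios $b_i/H$ is $\pm1$. By Dirichlet's theorem, applied to the others, there are an integer $q$ and a vector $\bb'\in\Z^r$ with
\[
1\le q\le N^{(r+4)(r-1)},\qquad|qb_i/H-b_i'|\le N^{-r-4}\quad(1\le i\le r).
\]
Then $\|\bb'\|=q\le N^\ka$. The number $\delta:=e^{\Lambda'(\bb')}$ satisfies $\delta^H=\g^{-q}\prod(\a_i')^{Hb_i'-qb_i}$. Hence
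\[
h(\delta)\le qN^{4-\ka}+2rN^{-r-3}<N^{-r-2}.
\]
By \eqref{dob}, $\delta$ is a root of unity. Being positive, it equals $1$.\qed

\medskip
We shall use several times the elementary inequality
\begin{equation}\label{elem}
(\ka x)^K<e^x\quad\mbox{for }x\ge K^2/2.
\end{equation}

Both parts of Theorem \ref{T3} rest on one step. Suppose that $\bb\ne0$ and
\begin{equation}\label{small}
Z\ge\max\{K,\log\|\bb\|\},\qquad|\Lambda(\bb)|<\exp(-Z^K).
\end{equation}
Apply Lemma \ref{approx} with $\mathcal G=\emptyset$. By \eqref{close},
\[
|\Lambda'(\bb)|\le\exp(-N^\ka)+re^N\exp(-N^{\ka-2})<\exp(-N^{\ka-4}).
\]
By Lemma \ref{rel} with $\g=1$, and \eqref{close} again, there is $\bb'$ with
\begin{equation}\label{desc}
\Lambda'(\bb)=\Lambda'(\bb')=0,\qquad0<\|\bb'\|\le N^\ka\le Z^K,\qquad|\Lambda(\bb')|<e^{-N}.
\end{equation}

\subsection{The case of two logarithms}

If (i) fails, then \eqref{small} holds with $Z:=\log\|\bb\|\ge K^2$. Since $\a_1'>1$, the integer solutions of $\Lambda'=0$ form a group of rank at most one. By \eqref{desc}, this group is generated by the primitive vector $\bb$. Hence $e^Z=\|\bb\|\le\|\bb'\|\le Z^K$, which contradicts \eqref{elem}.

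\subsection{The general case}

Suppose that (ii) fails, and take a counterexample $\bb$ of least norm. Then \eqref{small} holds with $Z:=\max\{Z_0,\log\|\bb\|\}$. If $Z\le Z_0^K$, the vector $\bb'$ in \eqref{desc} violates the hypothesis of (ii). So $Z=\log\|\bb\|>Z_0^K$. Then \eqref{elem} gives $\|\bb'\|\le Z^K<\|\bb\|$, and also
\[
\max\{Z_0,\log\|\bb'\|\}^K\le\max\{Z_0^K,(\ka\log N)^K\}<N.
\]
Thus $\bb'$ is a smaller counterexample, a contradiction.\qed

\section{The proof of Theorem \ref{T2}}\label{sec4}

Take $r=2$, so that $\ka=40$. Apply Lemma \ref{approx} to $u$ and $v$, with $Z:=m^{1/(2K)}$ and with $\mathcal G$ the set of all differences $m-m_i$ and $n-n_j$. We obtain approximations $\a',\be',\la',\mu'$ and an integer $N$. Since $m\ge\exp(K^3)$, we have
\[
\log N\ge K^2/2,\qquad N^2\ge m^{1/K},\qquad N^{40}\le\sqrt m,\qquad m\le e^N.
\]
Define
\[
U(z):=\sum_{i:\ m-m_i<N}z^{m-m_i},\qquad V(z):=\sum_{j:\ n-n_j<N}z^{n-n_j}.
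\]
Both polynomials are at least $1$ for $z>0$. Every difference omitted from them is at least $N^{40}$.

Let $x$ be the common value in \eqref{main}. By \eqref{reg}, and because $\a e^{-1/B}\ge1$,
\begin{equation}\label{U}
\Big|\frac{x}{\la\a^m}-U(1/\a)\Big|\le Be^{-N^{40}/B}+B^3e^{-m/B}\le\exp(-N^{39}).
\end{equation}
In particular $x\ge e^{m/B}/(2B)$. The right-hand side of \eqref{main} is at most $2B^{n+2}$, and so $n\ge m/B^2-5\ge N^{40}$. Therefore the analogue of \eqref{U} holds for $v$. Taking logarithms and subtracting, we find
\[
\Big|\log\frac{\la U(1/\a)}{\mu V(1/\be)}+m\log\a-n\log\be\Big|\le4\exp(-N^{39}).
\]

We now pass to the approximations. The functions $\log U(e^{-y})$ and $\log V(e^{-y})$ have derivatives bounded by $N$ in absolute value. So by \eqref{close}, the left-hand side changes by at most $(2m+2N+2)\exp(-N^{38})$. Hence
\[
|\log\g+m\log\a'-n\log\be'|<\exp(-N^{37}),\quad\mbox{where}\quad\g:=\frac{\la'U(1/\a')}{\mu'V(1/\be')}.
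\]
By \eqref{ht}, $h(\g)\le2N^3+2(2N^2+\log B)\le N^4$. Both assertions of Lemma \ref{rel} apply to $\bb=(m,-n)$. As $\a',\be'>1$, they give
\begin{equation}\label{exact}
\g(\a')^m=(\be')^n\quad\mbox{and}\quad(\a')^a=(\be')^b,
\end{equation}
with coprime positive integers $a,b\le N^{40}$. It follows that
\[
|a\log\a-b\log\be|\le2N^{40}\exp(-N^{38})<\exp(-N^2)\le\exp(-m^{1/K}).
\]
If $\max\{a,b\}\ge\exp(K^2)$, then Theorem \ref{T3}(i) yields $N^2<(40\log N)^K$, contrary to \eqref{elem}. This proves the first assertion.

Now let $s=s'=1$, so that $\g=\la'/\mu'$. Write $m=m_0+at$ with $0\le m_0<a$, and put $n_0:=n-bt$. By \eqref{exact},
\[
\la'(\a')^{m_0}=\mu'(\be')^{n_0}.
\]
Since $\log\be'\ge1/(2B)$, we obtain $|n_0|\le2B(a+2)\log(2B)\le\exp(K^3)$. Finally, \eqref{close} gives
\[
\Big|\log\frac{\la\a^{m_0}}{\mu\be^{n_0}}\Big|\le(2+m_0+|n_0|)\exp(-N^{38})<\exp(-m^{1/K}).
\]
\qed

\section{The proof of Theorem \ref{T1}}\label{sec5}

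By Theorem \ref{T2}, it suffices to prove the following lemma.

\begin{lemma}\label{fib}
For every integer $B\ge2$ there is an effectively computable $B'$ such that $F^\a$ is $B'$-regular for every Pisot number $\a\le B$.
\end{lemma}

In this section, \textit{bounded} means bounded by an effectively computable function of $B$. For $\nn\in\Z^q$ we write $z^\nn:=(z^{n_1},\ldots,z^{n_q})$. We need the theorem of Bombieri and Zannier (see \cite[Appendix]{schinzel} and \cite[Theorem 1.6]{BMZ}).

\begin{lemma}\label{BZ}
Let $q\ge2$, and let $\mathbf P,\mathbf Q\in\Z[x_1^{\pm1},\ldots,x_q^{\pm1}]$ be coprime. There is an effectively computable $C(\mathbf P,\mathbf Q)$ with the following property. If $\mathbf P(z^\nn)$ and $\mathbf Q(z^\nn)$ have a common zero in $\mathbb C^*$ which is not a root of unity, then $\bb\cdot\nn=0$ for some $\bb\in\Z^q$ with $0<\|\bb\|\le C(\mathbf P,\mathbf Q)$.
\end{lemma}

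We also need Mann's theorem \cite{mann}. Suppose that $\sum_{i=1}^kc_i\zeta_i=0$, with $c_i\in\Q^*$ and roots of unity $\zeta_i$, and that no proper nonempty subsum vanishes. Then $(\zeta_i/\zeta_j)^{k!}=1$ for all $i,j$.

Let $p$ be the minimal polynomial of $\a$, and write $D=D_\a$. The main point is that
\begin{equation}\label{goal}
\int\log^+|D|\quad\mbox{is bounded.}
\end{equation}
If $p=\pm D$, then $D=1-(\a+\a^{-1})z+z^2$ and this is clear. So assume that $p$ and $D$ are coprime. On the unit circle $|p|=|D|$, and Jensen's formula gives $\HH(p,D)=\sqrt2\,\a$. Let $\nu$ and $\e$ be as in Lemma \ref{aux}, for the pair $(p,D)$ and with $2B$ in place of $B$.

\subsection{A short multiple of $D$}

We look for sets $X,Y$ of bounded size which satisfy \eqref{spread} with $T=\infty$. Start with $S=\{0\}$. The $t$-fold sumset $tS$ has at most $(t+1)^{|S|}$ elements. So $|(t+1)S|\le\frac32|tS|$ for some $t\ge1$ effectively bounded in terms of $|S|$. Put $X:=tS$ and $Y:=X+S$.

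If \eqref{spread} fails for some $n\notin Y$, then $n-X$ is disjoint from $S$ and has measure greater than $\e$. In that case, replace $S$ by $S\cup(n-X)$ and repeat. Each repetition increases $\nu(S)$ by more than $\e$, so there are at most $1/\e$ of them. Lemma \ref{aux} now gives Laurent polynomials $P,Q$ of bounded length with $P/Q=p/D$.

Introducing one variable for each element of $X$, we can write
\begin{equation}\label{rep}
\frac{p(z)}{D(z)}=\frac{\mathbf P(z^\nn)}{\mathbf Q(z^\nn)},\qquad\mathbf Q(z^\nn)\ne0,
\end{equation}
where $(\mathbf P,\mathbf Q)$ belongs to a finite list computable from $B$. Let $q$ be the number of variables, and cancel the common factors of $\mathbf P$ and $\mathbf Q$. Suppose that $\mathbf P(z^\nn)$ and $\mathbf Q(z^\nn)$ still have a common zero in $\mathbb C^*$ which is not a root of unity. Then $q\ge2$, and Lemma \ref{BZ} places $\nn$ in one of finitely many computable lattices of rank $q-1$. Expressing $\nn$ in a basis of that lattice gives a representation \eqref{rep} in $q-1$ variables, again from a finite computable list.

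After at most $q$ such steps, all common zeros in $\mathbb C^*$ are roots of unity. Rename $Q:=\mathbf Q(z^\nn)$, which has bounded length. By Gauss's lemma, $Q=GD$ and $\mathbf P(z^\nn)=Gp$ with $G\in\Z[z^{\pm1}]$. Since $D$ has no zero on the unit circle, we conclude that
\begin{equation}\label{fac}
Q=gz^l\,\Phi D,\qquad\Phi:=\prod_\zeta(z-\zeta)^{\operatorname{ord}_\zeta Q},
\end{equation}
where $g,l\in\Z$, $g\ne0$, and $\zeta$ runs over the roots of unity.

\subsection{The cyclotomic factor}

By a \textit{coset} we mean a set $\{\zeta:\zeta^d=\omega\}$, with $d\ge1$ and $\omega$ a root of unity. An intersection of cosets is a coset or is empty.

Consider a nonzero Laurent polynomial $\sum_{i=1}^kc_iz^{e_i}$ over $\Q$, with distinct exponents. The roots of unity at which it vanishes form a union of cosets whose number is effectively bounded in terms of $k$. Indeed, at such a zero $\zeta$ the sum splits into minimal vanishing subsums, each with at least two terms. Within each subsum, the numbers $\zeta^{e_i-e_j}$ have order dividing $k!$, by Mann's theorem. Fixing the partition and these numbers defines a coset which contains $\zeta$ and consists of zeros.

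Let $k\geq 2$ be the number of terms of $Q$. By a Vandermonde determinant, every zero of $Q$ in $\mathbb C^*$ has multiplicity less than $k$. Apply the preceding paragraph to the nonzero polynomials $(z\,d/dz)^iQ$, for $0\le i<k$. We see that each set $\{\zeta:\operatorname{ord}_\zeta Q>j\}$, $0\le j<k$, is a union of boundedly many cosets. By inclusion and exclusion, $\Phi$ is a product of boundedly many factors $(z^d-\omega)^{\pm1}$. Since
\[
\int\big|\log|z^d-\omega|\big|=\int\big|\log|z-1|\big|
\]
is an absolute constant, $\int|\log|\Phi||$ is bounded. By \eqref{fac}, $\log|D|\le\log L(Q)-\log|\Phi|$ on the unit circle. This proves \eqref{goal}.

\subsection{The proof of Lemma \ref{fib}}

By \eqref{goal}, $\HH(F^\a)=\HH(z,D)$ is bounded. Write $D=(1-\a z)D_1$. The real polynomial $D_1$ has no zero in the closed unit disc, and $D_1(0)=1$. Hence $\int\log|D_1|=0$. Since $|1-\a z|>0.32$ on the circle, \eqref{goal} shows that $\int|\log|D_1||$ is bounded. By Poisson's formula, $|D_1|$ and $1/|D_1|$ are bounded on $|z|\le0.9$.

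Put $\varphi(z):=z/D_1(z)$. We have $1/B\le1/\a<0.76$. So $\la_\a=\varphi(1/\a)$ is positive, and both it and its reciprocal are bounded. Moreover,
\[
\sum_{n\ge0}(F_n^\a-\la_\a\a^n)z^n=\frac{\varphi(z)-\la_\a}{1-\a z}
\]
is holomorphic in the unit disc and bounded on $|z|=0.9$. By Cauchy's inequality, $|F_n^\a-\la_\a\a^n|$ is at most a bounded multiple of $(10/9)^n\le(0.85\,\a)^n$. This gives \eqref{reg} with a bounded $B'$. Lemma \ref{fib} and Theorem \ref{T1} follow.\qed

\section{The proofs of Theorem \ref{T4} and Corollary \ref{C1}}\label{sec6}

The second assertion of the next lemma goes back to Salem \cite{salem}. We include its short proof.

\begin{lemma}\label{l2}
Every $u\in\mathcal P(R)$ is a $4R^2$-regular recurrence. Every Pisot number $\a$ is the root of some $u\in\mathcal P(\lceil\a\rceil)$.
\end{lemma}

\noindent{\bf Proof.} Let $u\in\mathcal P(R)$. By Pisot's theorem \cite{pisot} (see also \cite[Chapter I]{book}), $\a$ is a Pisot number and $f=\sum u_nz^n=A/D$ is rational. The only pole of $f$ in the closed unit disc is $1/\a$, and so $\exp\int\log|D|=\a$. On the circle, $\la/(1-\a z)$ expands in negative powers of $z$. Hence
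\begin{equation}\label{pars}
\int|f|^2=\frac{\la^2}{\a^2-1}+\sum_{n\ge0}(u_n-\la\a^n)^2.
\end{equation}
As $\a^2-1>3/4$, we obtain $\HH(u)\le\a(1+\int|f|^2)^{1/2}\le2R^2$. The conditions \eqref{reg} with $B=4R^2$ are clear.

Now let $\a$ be a Pisot number with minimal polynomial $p$. If $p=\pm D_\a$, take $u_n=\a^n+\a^{-n}$. Otherwise take the Taylor coefficients of $f=p/D_\a$. Then \eqref{pars} holds with some real $\la\ne0$, and its left-hand side is $1$. So $|\la|<\a$, and the sum in \eqref{pars} is less than $1$. After changing the sign and deleting some initial terms, we have $1\le\la<\a$.\qed

\subsection{The proof of Theorem \ref{T4}}

Put $\theta:=\max\{\a,\be\}$ and $B:=4\lceil\theta\rceil^2$. For a coprime solution $(m,n)$, let $y:=\min\{\a^m,\be^n\}$ and $H:=\max\{m,n\}$. Since $\log\a,\log\be>1/4$, we have
\begin{equation}\label{y}
|m\log\a-n\log\be|\le1/y,\qquad H\le4\log(y+1),\qquad y\ge\theta/2.
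\end{equation}
If $H\ge\exp(K^2)$, then Theorem \ref{T3}(i) and \eqref{elem} give
\[
H/4-1\le\log y\le(\log H)^K<H/40,
\]
which is absurd. So $H<\exp(K^2)$. As $y\le\theta^H$, there is an effective absolute constant $c_1$ with
\begin{equation}\label{top}
y\le\exp\exp\exp(\theta^{c_1}).
\end{equation}

Let $(m',n')$ be another coprime solution, with $y'\ge y$. Then $mn'\ne m'n$. Eliminating $\log\be$ by means of \eqref{y}, we get
\[
\frac14<|mn'-m'n|\log\a\le\frac{n'}{y}+\frac{n}{y'}\le\frac{8\log(y'+1)}{y}.
\]
Thus $y'>e^{y/32}-1$.

Suppose that five solutions have $y_0\le y_1\le\cdots\le y_5$, where $y_0$ is a sufficiently large absolute constant. Four applications of the last inequality give $y_5>\exp\exp\exp((2y_1)^{c_1})$. Since $2y_1\ge\theta$, this contradicts \eqref{top}. Hence at most four solutions have $y\ge y_0$. By \eqref{y}, the remaining ones have $m,n\le4\log(y_0+1)$, and there are none of them if $\theta\ge2y_0$.\qed

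\subsection{The proof of Corollary \ref{C1}}

By Lemma \ref{l2} and Theorem \ref{T2}, the solutions consist of boundedly many points, together with points on boundedly many lines $(m_0+at,n_0+bt)$, where $a,b\ge1$. Both bounds are effective in terms of $R$. Fix such a line, and put
\[
x(t):=\la\a^{m_0+at}-\mu\be^{n_0+bt}.
\]
We consider the half-line of integers $t$ for which both indices are nonnegative. By the definition of $\mathcal P(R)$, the integer $u_{m_0+at}-v_{n_0+bt}$ differs from $x(t)$ by less than $1/2$, with at most $32R$ exceptions. Apart from these exceptions, it vanishes if and only if $|x(t)|<1/2$.

Either $x$ is identically zero, or its derivative has at most one real zero. So the set where $|x(t)|<1/2$ is a union of at most two intervals. Deleting the exceptional values, and restoring those which give solutions, leaves at most $64R+2$ progressions on the line.\qed

\end{document}
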